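\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bfj}{\mathbf{j}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
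\newcommand{\bfz}{\mathbf{z}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\Exp}{\mathop{\mathbb{E}}}

\begin{document}

\title[M\"obius disjointness along short intervals]{A Short Proof of M\"obius Disjointness for Nilsequences Along Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Wang bounded the correlation
$$\frac1{HN}\sum_{n\leq N}\Big|\sum_{h\leq H}\mu(n+h)F(g^{n+h}x)\Big|$$
uniformly over the translations $g$, the points $x$ and the $1$-Lipschitz functions $F$ of a nilmanifold. We give a short proof of their theorem, with the same rate of decay. The nilsequence is compared with its own translates along an arithmetic progression. The average of the translates is controlled by the Matom\"aki-Radziwi\l{}\l{}-Tao estimate. The differences are controlled by summing a single three-parameter nilsequence along lines.
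\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Write $\mu$ for the M\"obius function. Sarnak \cite{S09} conjectured that $\mu$ is orthogonal to every sequence $f(T^nx)$ observed in a topological dynamical system of zero entropy. For circle rotations this follows from Davenport's estimate \cite{D37}
$$\sup_{\theta\in\bR}\Big|\frac1N\sum_{n\leq N}\mu(n)e(\theta n)\Big|\ll_A\log^{-A}N,\qquad e(u)=e^{2\pi iu}.$$
Green and Tao \cite{GT12b} extended this estimate to nilsequences, by means of their quantitative equidistribution theory \cite{GT12a}.

A second extension concerns short intervals. Building on \cite{MR16}, Matom\"aki, Radziwi\l{}\l{} and Tao \cite{MRT15} proved that for $10\leq H\leq N$,
$$\sup_{\theta\in\bR}\frac1{HN}\sum_{n\leq N}\Big|\sum_{h\leq H}\mu(n+h)e(\theta h)\Big|\ll\frac{\log\log H}{\log H}+\frac1{\log^{1/700}N}.$$
Qualitative analogues were found for polynomial phases in \cite{ELD17} and for ergodic unipotent affine maps of nilmanifolds in \cite{FFKL19}. He and Wang \cite{HW21} then gave a uniform quantitative bound for all nilsequences. Later work moves the supremum inside the sum over $n$, but needs $H$ to grow with $N$. For instance, \cite{MRTTZ23} treats nilsequences when $H$ is a power of $N$, and \cite{P26} treats linear phases when $H\geq\exp((\log N)^{2/5+\epsilon})$. These results do not contain that of He and Wang, in which $H$ may stay fixed as $N\to\infty$.

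The aim of this paper is a short proof of the theorem of He and Wang. In the statement, $\|F\|$ is the Lipschitz norm defined by a fixed Mal'cev basis adapted to the lower central series (see Section \ref{SecNil}).

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{HW21}}]\label{ThmMain}
Let $\Gamma$ be a lattice in a connected, simply connected nilpotent Lie group $G$ of dimension $m$. There are positive constants $H_0=H_0(G,\Gamma)$, $\epsilon_0=\epsilon_0(m)$ and $C_0=C_0(m)$ for which the following holds, with $\delta(a,N)=a^{C_0}/\log N$.

Let $H>H_0$ and $N\geq2$ be integers, and let $\frac{\log\log H}{\log H}\leq\epsilon<\epsilon_0$. Then there is a set $\cS\subseteq[N]$, determined for the given $m$ by $H$, $N$ and $\epsilon$, such that $N-\#\cS\ll_m\epsilon N$ and
\begin{equation}\label{EqMainS}
\sup_{\substack{\|F\|\leq1\\ g\in G,\ x\in G/\Gamma}}\frac1{HN}\sum_{n\leq N}\Big|\sum_{h\leq H}1_\cS\mu(n+h)F(g^{n+h}x)\Big|\ll_m H^{-\epsilon}+\delta(H^\epsilon,N).
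\end{equation}
Moreover,
\begin{equation}\label{EqMain}
\sup_{\substack{\|F\|\leq1\\ g\in G,\ x\in G/\Gamma}}\frac1{HN}\sum_{n\leq N}\Big|\sum_{h\leq H}\mu(n+h)F(g^{n+h}x)\Big|\ll_m\epsilon+H^{-\epsilon}+\delta(H^\epsilon,N).
\end{equation}
\end{theorem}

The smallest permitted $\epsilon$ gives:

\begin{corollary}
For $H>H_0$ and $N\geq2$, the left side of \eqref{EqMain} is
$$\ll_m\frac{\log\log H}{\log H}+\frac{(\log H)^{C_0}}{\log N}.$$
\end{corollary}

\begin{remark}
The assumption $\log H<(\log N)^{1/2}$ of \cite{HW21} is not needed. Since $a^{C_0}\ll_m e^a$, one may also take $\delta(a,N)=e^a/\log N$, which involves no parameter. The dimension enters the construction of $\cS$ only through a rescaling of $\epsilon$, as it does in the proof of \cite[Theorem 8.1]{HW21}.
\end{remark}

\begin{remark}
The proof applies to all non-pretentious $1$-bounded multiplicative functions, and to all polynomial sequences $g(n,h)\Gamma$ in place of $g^{n+h}x$. See Theorem \ref{ThmGeneral}.
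\end{remark}

We now describe the argument. He and Wang determine where each short orbit equidistributes. They cut each short interval into progressions, attach a subnilmanifold and a test function to each progression, and subtract the mean of that function. They then analyze the joinings of orbits that belong to different values of $n$.

We do not study the individual short orbits at all. Put $\xi(n,h)=F(g^{n+h}x)$ and write
\begin{equation}\label{EqIdea}
\xi(n,h)=\Exp_u\xi(n,h+u)+\Exp_u\big(\xi(n,h)-\xi(n,h+u)\big),
\end{equation}
where $u$ runs over the multiples of a modulus $q$ up to about $H^{1/2}$. In the first term the average can be moved onto $\mu$, which leaves sums of $\mu$ over short progressions. For the second term we extract a prime factor $p$ of $n+h$ and apply the Cauchy-Schwarz inequality once. This produces sums of the nilsequence
$$b(n,h,h')=\xi(n,h)\overline{\xi(n,h')}$$
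along lines $p\mapsto\bfx+p\bfv$. They come in pairs of opposite sign, along parallel lines whose base points are close and congruent modulo $q$. Proposition \ref{PropLines} provides a $q$ for which the two sums in a pair are nearly equal, for most directions $\bfv$. We never need their common value.

Section \ref{SecNil} recalls background, and Section \ref{SecLines} proves Proposition \ref{PropLines}. Section \ref{SecSplit} sets up \eqref{EqIdea}, whose two terms are estimated in Sections \ref{SecMajor} and \ref{SecMinor}. Section \ref{SecFinal} concludes.

Two deep results are quoted: the one-parameter equidistribution theorem of \cite{GT12a}, and the estimate of \cite{MRT15} for linear phases, which we use at rational frequencies only. (He and Wang use the same equidistribution theorem, and quote from \cite{MRT15} its Theorem A.2 instead.) No result of \cite{HW21} is used.

Several ideas are borrowed. Treating $n$ and $h$ as separate variables, and the overall plan of combining \cite{GT12a} with \cite{MRT15}, are due to He and Wang. The bilinear method, in the tradition of \cite{K86,BSZ13}, is used with Ramar\'e's identity as in \cite[\S3]{MRT15}. Lemma \ref{LemFactor} is the algebraic part of the factorization theorem in \cite[\S\S9--10]{GT12a}, and we freeze its smooth and rational factors as in \cite[\S2]{GT12b}. Restricting a multiparameter sequence to lines is a device of Green and Tao \cite[\S3]{GTe}. Multiparameter equidistribution is also applied to bilinear sums over short intervals in \cite{MSTT23}. What we add is the splitting \eqref{EqIdea} and the comparison of parallel lines for $b$.

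\begin{notation}
We write $[N]=\{1,\dots,N\}$, $\Exp$ for an average over a finite set, $|\cdot|$ for the supremum norm of a vector, and $\|\cdot\|_{\bR/\bZ}$ for the distance to $\bZ$. Implied constants may depend on the dimension $m$ and the degree $d$, and on nothing else unless indicated. The number $t$ of variables is at most $3$. The letter $p$ denotes an integer, which is prime only when we say so.
\end{notation}

\section{Background on sequences in nilmanifolds}\label{SecNil}

The material of this section comes from \cite{GT12a}. Let $G$ and $\Gamma$ be as in Theorem \ref{ThmMain}. A {\bf filtration} $G_\bullet$ of degree at most $d$ is a chain of closed connected subgroups $G=G_0=G_1\supseteq\dots\supseteq G_{d+1}=\{\id\}$ with $[G_i,G_j]\subseteq G_{i+j}$. We write $\gog$ and $\gog_i$ for the Lie algebras of $G$ and $G_i$.

A {\bf Mal'cev basis} adapted to $(G_\bullet,\Gamma)$ is a basis $\cV=\{V_1,\dots,V_m\}$ of $\gog$ with the following properties. Every tail $V_j,\dots,V_m$ spans an ideal, and every $\gog_i$ is spanned by a tail. The formula
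$$\psi\big(\exp(\omega_1V_1)\cdots\exp(\omega_mV_m)\big)=(\omega_1,\dots,\omega_m)$$
defines a bijection $\psi:G\to\bR^m$, and $\psi(\Gamma)=\bZ^m$. Such a basis exists for the lower central series. It is {\bf $W$-rational} if its structure constants are rationals of height at most $W$. A {\bf $W$-rational combination} of $\cV$ is a linear combination with coefficients of this kind.

Let $\di_G$ be the largest metric on $G$ with $\di_G(y,z)\leq|\psi(yz^{-1})|$. It is right invariant and induces a metric on $G/\Gamma$. The norm $\|F\|$ of $F:G/\Gamma\to\bC$ is the sum of $\sup|F|$ and the Lipschitz constant of $F$. By the maximality of $\di_G$, the Lipschitz constant is at most $L$ if and only if
\begin{equation}\label{EqLip}
|F(zy\Gamma)-F(y\Gamma)|\leq L|\psi(z)|\quad\text{for all }y,z\in G.
\end{equation}

For a connected subgroup $G'$, put $\Gamma'=G'\cap\Gamma$ and $G'_i=G'\cap G_i$. We say that $G'$ has {\bf complexity at most $W$} if $\Gamma'$ is a lattice in $G'$ and we are given a $W$-rational Mal'cev basis $\cV'$, adapted to $(G'_\bullet,\Gamma')$, that consists of $W$-rational combinations of $\cV$. The coordinate map of $\cV'$ is denoted by $\psi'$.

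\begin{lemma}[{\cite[Lemmas A.2, A.3 and Proposition A.10]{GT12a}}]\label{LemCoord}
Let $\cV$ be $W$-rational, with $W\geq10$.
\begin{enumerate}
\item In the coordinates given by $\cV$ and $\psi$, multiplication, inversion and $\exp:\gog\to G$ are polynomial maps of degree $O(1)$, with rational coefficients of height at most $W^{O(1)}$.
\item A connected subgroup whose Lie algebra is spanned by $W$-rational combinations of $\cV$ has complexity at most $W^{O(1)}$.
\end{enumerate}
\end{lemma}

For $g:\bZ^t\to G$ let $\partial_\bfy g(\bfx)=g(\bfx+\bfy)g(\bfx)^{-1}$. The set $\Poly(\bZ^t,G_\bullet)$ of {\bf polynomial sequences} consists of those $g$ for which every $i$-fold derivative takes values in $G_i$, for all $i$. It is a group, and for $g$ in it $\psi\circ g$ is a polynomial map of degree at most $d$ \cite[\S6]{GT12a}. It is clear from the definition that integer affine substitutions preserve polynomial sequences. It is also clear that $\exp(Q(\bfx)V)$ is a polynomial sequence if $V\in\gog_i$ and $Q$ is a real polynomial of degree at most $i$.

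For $\bfN=(N_1,\dots,N_t)$ with positive entries, put
$$|\bfx|_\bfN=\max_i\frac{|x_i|}{N_i},\qquad\cB(\bfN)=\{\bfx\in\bZ^t:|\bfx|_\bfN\leq1\}.$$
We use the multi-index notation $\bfx^\bfj=x_1^{j_1}\cdots x_t^{j_t}$.

\begin{definition}
A polynomial sequence $\sigma$ is {\bf $(W,\bfN)$-smooth} if, for every $\bfj$, the coefficient of $\bfx^\bfj$ in $\psi(\sigma(\bfx))$ has norm at most $W\bfN^{-\bfj}$. A polynomial sequence $\gamma$ is {\bf $W$-rational} if the coefficients of $\psi(\gamma(\bfx))$ are rational, with a common denominator at most $W$.
\end{definition}

If $\cV$ is $W$-rational, Lemma \ref{LemCoord}(1) shows that both classes are closed under products of two elements, at the cost of replacing $W$ by $W^{O(1)}$.

\begin{lemma}\label{LemFreeze}
Let $\cV$ and $\gamma$ be $W$-rational and let $\sigma$ be $(W,\bfN)$-smooth, with $W\geq10$. There are $Z=W^{O(1)}\geq W$ and a positive integer $q\leq Z$ such that:
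\begin{enumerate}
\item if $|\bfy|_\bfN,|\bfz|_\bfN\leq2$, then $|\psi(\sigma(\bfy))|\leq Z$ and $\di_G(\sigma(\bfy),\sigma(\bfz))\leq Z|\bfy-\bfz|_\bfN$;
\item $\psi(\gamma(\bfy))\in\frac1q\bZ^m$ for all $\bfy$, and $\gamma(\bfy)\Gamma=\gamma(\bfz)\Gamma$ if $\bfy\equiv\bfz\pmod q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{LemCoord}(1), $\psi(\sigma(\bfy)\sigma(\bfz)^{-1})$ is a polynomial in the $y_i/N_i$ and $z_i/N_i$ with coefficients bounded by $W^{O(1)}$. It vanishes when $\bfy=\bfz$, and (1) follows. The polynomials $\psi(\gamma(\bfy))$ and $\psi(\gamma(\bfy)^{-1}\gamma(\bfy+\bfx))$ have a common denominator $q\leq W^{O(1)}$. The second one vanishes when $\bfx=0$, so it is integral when $\bfx\in q\bZ^t$. This gives (2).
\end{proof}

A {\bf horizontal character} of $G/\Gamma$ is a continuous homomorphism $\eta:G\to\bR$ with $\eta(\Gamma)\subseteq\bZ$. It is given by $\eta(y)=\sum_ik_i\psi(y)_i$ with $k_i=\eta(\exp V_i)\in\bZ$, and we set $|\eta|=\max_i|k_i|$. For a real polynomial $Q=\sum_\bfj\alpha_\bfj\bfx^\bfj$ of degree at most $d$, let
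$$\|Q\|_{C^\infty(\bfN)}=\max_{\bfj\neq0}\bfN^\bfj\|\alpha_\bfj\|_{\bR/\bZ}.$$
The binomial theorem gives
\begin{equation}\label{EqTranslate}
\|Q(\bfx+\cdot)\|_{C^\infty(\bfN)}\asymp\|Q\|_{C^\infty(\bfN)}\quad\text{for }\bfx\in\cB(\bfN).
\end{equation}

\begin{definition}
A polynomial sequence $g$ is {\bf $(A,\bfN)$-generic} in $G/\Gamma$ if $\|\eta\circ g\|_{C^\infty(\bfN)}>A$ for every horizontal character with $0<|\eta|\leq A$.
\end{definition}

\begin{proposition}[{\cite[Theorem 2.9]{GT12a}}]\label{PropGT}
Let $\cV$ be $W$-rational, with $W\geq10$. Let $f\in\Poly(\bZ,G_\bullet)$ and $J\in\bN$. If some Lipschitz function $\Phi$ satisfies
$$\Big|\Exp_{j\in[J]}\Phi(f(j)\Gamma)-\int_{G/\Gamma}\Phi\Big|>\frac{\|\Phi\|}W,$$
then there is a horizontal character with $0<|\eta|\leq W^{O(1)}$ and $\|\eta\circ f\|_{C^\infty(J)}\leq W^{O(1)}$.
\end{proposition}

In \cite{GT12a} polynomials are expanded in binomial coefficients. Multiplying $\eta$ by $d!$ gives the form above. The next lemma is a version of a result in \cite[\S2]{GTe}.

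\begin{lemma}\label{LemRecurrent}
There is $C=O(1)$ with the following property. Let $A\geq10$, and let $Q=\sum_\bfj\alpha_\bfj\bfx^\bfj$ be a real polynomial of degree at most $d$. Suppose that $\|Q(\bfx)\|_{\bR/\bZ}\leq\kappa$ for a proportion at least $1/A$ of the $\bfx\in\cB(\bfN)$, and that $\kappa^{-1},N_1,\dots,N_t\geq A^C$. Then there is a positive integer $D\leq A^{O(1)}$ such that $\|D\alpha_\bfj\|_{\bR/\bZ}\leq A^{O(1)}\kappa\bfN^{-\bfj}$ for all $\bfj$.
\end{lemma}

\begin{proof}
For $t=1$ and $\bfj\neq0$ this is \cite[Lemma 4.5]{GT12a}, after a translation and multiplication by $d!$. The constant term is then bounded by evaluating $DQ$ at one of the given points.

For $t>1$ write $\bfx=(x_1,\bfx')$ and $Q=\sum_iQ_i(\bfx')x_1^i$. For a proportion at least $1/(2A)$ of the $\bfx'$, the hypothesis holds in the variable $x_1$ with $2A$ in place of $A$. By the case $t=1$ and the pigeonhole principle, a single $D_0\leq A^{O(1)}$ satisfies $\|D_0Q_i(\bfx')\|_{\bR/\bZ}\leq A^{O(1)}\kappa N_1^{-i}$ for all $i$ and for a proportion $A^{-O(1)}$ of the $\bfx'$. Apply the case $t-1$ to each $D_0Q_i$, and multiply $D_0$ by the resulting integers.
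\end{proof}

\begin{hypothesis}\label{HypMain}
$G/\Gamma$ has dimension $m$, $G_\bullet$ has degree at most $d$, and $\cV$ is an $R$-rational Mal'cev basis adapted to $(G_\bullet,\Gamma)$, where $R\geq10$.
\end{hypothesis}

\section{Factorization and equidistribution along lines}\label{SecLines}

This section assumes Hypothesis \ref{HypMain}. Its goal is the following comparison of parallel lines.

\begin{proposition}\label{PropLines}
There is $C_1=O(1)$ such that, for all $g\in\Poly(\bZ^t,G_\bullet)$ and all $\bfN$, some positive integer $q\leq R^{C_1}$ has the following property. Let $b(\bfx)=F(g(\bfx)\Gamma)$ with $\|F\|\leq1$. Let $P$ be an integer with $R^{C_1}\leq P\leq R^{-C_1}\min_iN_i$. Let $\bfx,\bfx'\in\cB(\bfN)$ satisfy $\bfx\equiv\bfx'\pmod q$ and $|\bfx-\bfx'|_\bfN\leq R^{-C_1}$. Then
$$\Exp_{\bfv\in\cB(\bfN/P)}\ \max_I\Big|\sum_{p\in I}\big(b(\bfx+p\bfv)-b(\bfx'+p\bfv)\big)\Big|\ll\frac PR,$$
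where $I$ runs over the subintervals of $[P]$.
\end{proposition}

We first reduce to a generic sequence. We then show that such a sequence remains generic on most lines, and that it equidistributes on those lines.

\begin{lemma}\label{LemFactor}
Let $g\in\Poly(\bZ^t,G_\bullet)$, $\bfN$ and $B\geq1$ be given. There are $W\in[R,R^{O_B(1)}]$, a subgroup $G'$ of complexity at most $W$, and a factorization $g=\sigma g'\gamma$ in $\Poly(\bZ^t,G_\bullet)$, such that $\sigma$ is $(W,\bfN)$-smooth, $\gamma$ is $W$-rational, and $g'\in\Poly(\bZ^t,G'_\bullet)$ is $(W^B,\bfN)$-generic in $G'/\Gamma'$.
\end{lemma}

\begin{proof}
Start with $W=R$, $G'=G$, $g'=g$ and $\sigma=\gamma=\id$. Suppose that we have data with all the required properties except genericity. Then some horizontal character $\eta$ of $G'/\Gamma'$ has $0<|\eta|\leq W^B$ and $\|\eta\circ g'\|_{C^\infty(\bfN)}\leq W^B$.

Let $V$ be the last vector of $\cV'$ with $k=\eta(\exp V)\neq0$, and let $i$ be the largest index with $\exp V\in G'_i$. Then $\eta$ vanishes on $G'_{i+1}$, so $\eta\circ g'$ has degree at most $i$. Rounding its coefficients gives $\eta\circ g'=Q_0+Q_1$. Here $Q_0$ and $Q_1$ have degree at most $i$, the coefficient of $\bfx^\bfj$ in $Q_0$ is at most $W^B\bfN^{-\bfj}$ in size, and $Q_1$ has integer coefficients. The sequences
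$$\sigma_1=\exp(Q_0V/k),\qquad\gamma_1=\exp(Q_1V/k),\qquad g''=\sigma_1^{-1}g'\gamma_1^{-1}$$
lie in $\Poly(\bZ^t,G'_\bullet)$, and $g''$ takes values in $\ker\eta$.

Now $g=(\sigma\sigma_1)g''(\gamma_1\gamma)$. By Lemma \ref{LemCoord}, the first factor is $(W^{O(B)},\bfN)$-smooth, the last is $W^{O(B)}$-rational, and $\ker\eta$ has complexity at most $W^{O(B)}$. We have thus lowered $\dim G'$ by one, while replacing $W$ by $W^{O(B)}$. This can happen at most $m$ times.
\end{proof}

\begin{lemma}\label{LemGenericLines}
There is $C'=O(1)$ with the following property. Let $A\geq10$, and let $g\in\Poly(\bZ^t,G_\bullet)$ be $(A^{C'},\bfN)$-generic. Let $A^{C'}\leq P\leq A^{-C'}\min_iN_i$ and $\bfx\in\cB(\bfN)$. Then $p\mapsto g(\bfx+p\bfv)$ is $(A,P)$-generic for all but a proportion $1/A$ of the $\bfv\in\cB(\bfN/P)$.
\end{lemma}

\begin{proof}
Suppose not. There are at most $(2A+1)^m$ characters with $0<|\eta|\leq A$, so one of them violates genericity for a proportion $A^{-O(1)}$ of the $\bfv$. Write $\eta(g(\bfx+\bfy))=\sum_{k=0}^dQ_k(\bfy)$, with $Q_k$ homogeneous of degree $k$. The coefficient of $p^k$ in $\eta(g(\bfx+p\bfv))$ is $Q_k(\bfv)$. Hence, for these $\bfv$,
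$$\|Q_k(\bfv)\|_{\bR/\bZ}\leq AP^{-k}\qquad(1\leq k\leq d).$$
If $C'$ is large, Lemma \ref{LemRecurrent} applies to each $Q_k$ on $\cB(\bfN/P)$. Multiplying the resulting integers gives a positive integer $D\leq A^{O(1)}$ such that the coefficient $\alpha_\bfj$ of $\bfy^\bfj$ in $Q_k$ satisfies
$$\|D\alpha_\bfj\|_{\bR/\bZ}\leq A^{O(1)}P^{-k}(\bfN/P)^{-\bfj}=A^{O(1)}\bfN^{-\bfj}.$$
The powers of $P$ cancel because $j_1+\dots+j_t=k$. By \eqref{EqTranslate}, $\|D\eta\circ g\|_{C^\infty(\bfN)}\leq A^{O(1)}$. Also $0<|D\eta|\leq A^{O(1)}$. These exponents do not depend on $C'$, so for large $C'$ we contradict the genericity of $g$.
\end{proof}

\begin{lemma}\label{LemEquidistribution}
There is $C''=O(1)$ with the following property. Let $R\leq W\leq P$, let $G'$ have complexity at most $W$, and let $\|F\|\leq1$. Let $\sigma_0,\gamma_0\in G$ satisfy $|\psi(\sigma_0)|\leq W$ and $\psi(\gamma_0)\in\frac1q\bZ^m$, where $1\leq q\leq W$ is an integer. Then there is $E\in\bC$ such that
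\begin{equation}\label{EqEquidistribution}
\Big|\Exp_{p\in\cA}F(\sigma_0f(p)\gamma_0\Gamma)-E\Big|\leq\frac1W
\end{equation}
for every $f\in\Poly(\bZ,G'_\bullet)$ that is $(W^{C''},P)$-generic in $G'/\Gamma'$, and every progression $\cA\subseteq[P]$ of step $q$ and length at least $P/W$.
\end{lemma}

\begin{proof}
Let $m'=\dim G'$. In the coordinates $\psi'$, the map $(y,z)\mapsto yz^{-1}$ is subtraction plus terms of degree at least $2$. The map $y\mapsto\psi(\gamma_0^{-1}y\gamma_0)$ is a polynomial in $\psi'(y)$ without constant term. By Lemma \ref{LemCoord}(1), the coefficients of both maps have a common denominator $D\leq W^{O(1)}$. Therefore
$$\Lambda=(\psi')^{-1}(D\bZ^{m'})$$
is a subgroup of $\Gamma'$, and $\gamma_0^{-1}\Lambda\gamma_0\subseteq\Gamma$. It is a lattice in $G'$, since it contains $\exp(DV)$ for every $V\in\cV'$. The basis $D\cV'$ is a $W^{O(1)}$-rational Mal'cev basis adapted to $(G'_\bullet,\Lambda)$, with coordinate map $\psi'/D$.

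The function $\Phi(y\Lambda)=F(\sigma_0y\gamma_0\Gamma)$ is well defined on $G'/\Lambda$. For $y,z\in G'$, Lemma \ref{LemCoord}(1) gives
$$|\Phi(zy\Lambda)-\Phi(y\Lambda)|\leq\min\big(2,|\psi(\sigma_0z\sigma_0^{-1})|\big)\leq W^{O(1)}|\psi'(z)|.$$
So $\|\Phi\|\leq W^{O(1)}$ by \eqref{EqLip}. We take $E=\int_{G'/\Lambda}\Phi$.

Suppose that \eqref{EqEquidistribution} fails for $\cA=\{p_0+qj:j\in[J]\}$. Proposition \ref{PropGT} gives a horizontal character $\eta$ of $G'/\Lambda$ with $0<|\eta|\leq W^{O(1)}$ and
$$\|q^k\alpha_k\|_{\bR/\bZ}\leq W^{O(1)}J^{-k}\leq W^{O(1)}P^{-k}\qquad(1\leq k\leq d),$$
where $\eta(f(p_0+p))=\sum_k\alpha_kp^k$. Since $|p_0|\leq P$, \eqref{EqTranslate} yields $\|Dq^d\eta\circ f\|_{C^\infty(P)}\leq W^{O(1)}$. But $Dq^d\eta$ is a nonzero horizontal character of $G'/\Gamma'$, of size at most $W^{O(1)}$. This is impossible if $C''$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropLines}]
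We may assume $C',C''\geq1$. Apply Lemma \ref{LemFactor} with a value of $B$ to be fixed, and take $Z$ and $q$ from Lemma \ref{LemFreeze}. Put $A=Z^{3C''}$. Then $A=W^{O(1)}$ with an exponent independent of $B$, so we can fix $B=O(1)$ with $W^B\geq A^{C'}$. We then fix $C_1=O(1)$ with $R^{C_1}\geq W^B$. In particular $q\leq R^{C_1}$, $P\geq Z^3$ and $|\bfx-\bfx'|_\bfN\leq Z^{-3}$.

By Lemma \ref{LemGenericLines} for $G'/\Gamma'$, both $p\mapsto g'(\bfx+p\bfv)$ and $p\mapsto g'(\bfx'+p\bfv)$ are $(A,P)$-generic for all but a proportion $2/A$ of the $\bfv$. The exceptional $\bfv$ contribute $O(P/R)$. Fix any other $\bfv$, and an interval $I\subseteq[P]$.

Let $J=\lceil P/Z^3\rceil$. After discarding fewer than $qJ\leq2P/Z^2$ points, we can partition $I$ into progressions of step $q$ and length $J$. Let $\cA$ be one of them. The points $\bfx+p\bfv$ and $\bfx'+p\bfv$ with $p\in\cA$ are all congruent modulo $q$. They lie in $\cB(2\bfN)$, and their mutual distances in $|\cdot|_\bfN$ are at most $qJ/P+Z^{-3}\leq3Z^{-2}$. Fix one of them, say $\bfy$. By Lemma \ref{LemFreeze} and the right invariance of $\di_G$, each of these points $\bfz$ satisfies
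$$b(\bfz)=F\big(\sigma(\bfy)g'(\bfz)\gamma(\bfy)\Gamma\big)+O(1/Z).$$
Now apply Lemma \ref{LemEquidistribution} with $\sigma_0=\sigma(\bfy)$, $\gamma_0=\gamma(\bfy)$ and $Z^3$ in place of $W$. It shows that $\Exp_{p\in\cA}b(\bfx+p\bfv)$ and $\Exp_{p\in\cA}b(\bfx'+p\bfv)$ are within $O(1/Z)$ of the same number $E$. Summing over the progressions $\cA$ completes the proof, as $Z\geq R$.
\end{proof}

\section{Separation of major and minor arcs}\label{SecSplit}

For a $1$-bounded multiplicative function $\beta$, define
$$M(\beta;N,Y)=\inf_{\chi,\tau}\sum_{\substack{p\leq N\\p\text{ prime}}}\frac{1-\operatorname{Re}\big(\beta(p)\overline{\chi(p)}p^{-i\tau}\big)}p.$$
The infimum is over Dirichlet characters $\chi$ of modulus at most $Y$ and real $|\tau|\leq N$.

\begin{theorem}[{\cite[Definition 2.1, Lemma 2.2, Theorem 2.3]{MRT15}}]\label{ThmMRT}
Let $N$ be an integer larger than an absolute constant, let $K\geq10$ be an integer, and let
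$$(\log K)^5\leq Y\leq\min\big(K^{1/250},(\log N)^{1/125}\big).$$
Let $\cP$ be the set of primes in $[Y^{200},K/Y^3]$. There is a set $\cS'\subseteq\bN$, depending only on $N$, $K$ and $Y$, with $1_{\cS'}(pl)=1_{\cS'}(l)$ for all $p\in\cP$ and $l\in\bN$, such that
$$\cS=\{l\in\cS'\cap[N]:l\text{ has a prime factor in }\cP\}$$
has the following properties.
\begin{enumerate}
\item $N-\#\cS\ll\frac{\log Y}{\log K}N$.
\item If $\beta$ is $1$-bounded and multiplicative with $Y^3\leq e^{M(\beta;N,Y)}$, then
$$\sup_{\theta\in\bR}\sum_{y\in\bZ}\Big|\sum_{y-K<l\leq y}1_\cS\beta(l)e(\theta l)\Big|\ll\frac{\log K}{Y^{1/4}}KN.$$
\end{enumerate}
\end{theorem}

Our $N,K,Y$ are the $X,H,W$ of \cite{MRT15}. The parameter $Q$ in the hypothesis of Theorem 2.3 there is $W$; compare Proposition 2.4 there. The set $\cS'$ consists of the integers with a prime factor in each of certain intervals $[P_j,Q_j]$, $j\geq2$, all of which lie above $\cP$. Since $K$ is an integer, the integral in \cite{MRT15} equals the sum in (2).

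\begin{notation}\label{NotationParameters}
Let $C_1\geq1$ be the constant of Proposition \ref{PropLines} for dimension $2m$, degree $d$ and $t=3$. Put $C_2=32C_1$ and $\epsilon_0=1/(1000C_2)$. Let $H$ exceed a large absolute constant, let $\frac{\log\log H}{\log H}\leq\epsilon<\epsilon_0$, and set
$$R=H^{4\epsilon},\qquad Y=R^{8C_1}=H^{C_2\epsilon},\qquad K=\lfloor H^{1/2}\rfloor.$$
Until the end of Section \ref{SecMinor} we assume Hypothesis \ref{HypMain} for this $R$. We also fix $N$ and a $1$-bounded multiplicative function $\beta$ with
\begin{equation}\label{EqNontrivial}
Y^{125}\leq\log N,\qquad Y^3\leq e^{M(\beta;N,Y)}.
\end{equation}
\end{notation}

These choices give $\log H\leq H^\epsilon$, $N\geq H^2$ and $(\log H)^5\leq Y\leq H^{1/1000}\leq K^{1/250}$. So Theorem \ref{ThmMRT} applies, and its set $\cS$ satisfies $N-\#\cS\ll\epsilon N$. Write $\beta_\cS=1_\cS\beta$, extended by zero to $\bZ$. For $c:\bZ^2\to\bC$ define the seminorm
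$$T(c)=\frac1{HN}\sum_{n\leq N}\Big|\sum_{h\leq H}\beta_\cS(n+h)c(n,h)\Big|.$$

Let $g\in\Poly(\bZ^2,G_\bullet)$ and $\|F\|\leq1$. We have to bound $T(\xi)$ for $\xi(n,h)=F(g(n,h)\Gamma)$. Consider
$$b(n,h,h')=\xi(n,h)\overline{\xi(n,h')}.$$
This is the function $F\otimes\overline F$ on $G^2/\Gamma^2$, evaluated along the polynomial sequence $(g(n,h),g(n,h'))$. The vectors $(V_1,0),(0,V_1),\dots,(V_m,0),(0,V_m)$ form an $R$-rational Mal'cev basis for $G^2/\Gamma^2$, and $\|F\otimes\overline F\|\ll1$ by \eqref{EqLip}. Let $q\leq R^{C_1}$ be the integer that Proposition \ref{PropLines} assigns to this sequence and to
$$\bfN=(4N,4H,4H).$$
Put $U=q\bZ\cap[0,K)$ and
$$\xi^\sharp(n,h)=\Exp_{u\in U}\xi(n,h+u),\qquad c_u(n,h)=\xi(n,h)-\xi(n,h+u).$$
Then $\xi=\xi^\sharp+\Exp_{u\in U}c_u$, so that
\begin{equation}\label{EqSplit}
T(\xi)\leq T(\xi^\sharp)+\max_{u\in U}T(c_u).
\end{equation}
We call the two terms the major arc part and the minor arc part.

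\begin{remark}
It matters that we factorize the sequence underlying $b$ on the whole box, and not the short orbits $h\mapsto g(n,h)\Gamma$. For example, $g(n,h)=n\sqrt2$ on $\bR/\bZ$ is constant in $h$, yet no bounded nonzero multiple of it varies slowly in $n$ when $N$ is large. Thus the dichotomy in \cite[Proposition 3.4]{HW21}, as stated in the arXiv version, does not hold for this sequence. In our approach the example is harmless: every $c_u$ vanishes.
\end{remark}

\section{Major arc estimate}\label{SecMajor}

\begin{proposition}\label{PropMajor}
$T(\xi^\sharp)\ll H^{-\epsilon}$.
\end{proposition}

\begin{proof}
Shifting $h$ by $u<K$ changes only $O(K)$ terms, so
$$\sum_{h\leq H}\beta_\cS(n+h)\xi^\sharp(n,h)=\sum_{h\leq H}\xi(n,h)\Exp_{u\in U}\beta_\cS(n+h-u)+O(K).$$
Each integer $y$ equals $n+h$ for at most $H$ pairs $(n,h)$. Since $|\xi|\leq1$ and $\#U\geq K/q$, we get
$$T(\xi^\sharp)\ll\frac KH+\frac q{KN}\sum_{y\in\bZ}\Big|\sum_{\substack{y-K<l\leq y\\l\equiv y\ (\mathrm{mod}\ q)}}\beta_\cS(l)\Big|.$$
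Detect the congruence by $\frac1q\sum_{j=1}^qe(j(l-y)/q)$ and apply Theorem \ref{ThmMRT}(2). This gives
$$T(\xi^\sharp)\ll H^{-1/2}+\frac{q\log H}{Y^{1/4}}\leq H^{-1/2}+R^{-C_1}H^\epsilon\ll H^{-\epsilon}.\qedhere$$
\end{proof}

\section{Minor arc estimate}\label{SecMinor}

Fix $u\in U$ and write $c=c_u$, so that $|c|\leq2$.

\begin{proposition}\label{PropMinor}
$T(c)\ll H^{-\epsilon}$.
\end{proposition}

The proposition rests on the following bilinear bound, in which $p$ runs over all integers of a dyadic interval.

\begin{lemma}\label{LemBilinear}
Let $P$ be an integer with $R^{C_1}\leq P\leq K$, and let $w:\bZ\to\bC$ satisfy $|w|\leq1$. Then
\begin{equation}\label{EqBilinear}
\sum_{P/2<p\leq P}\ \sum_{n\leq N}\Big|\sum_{l:\ n<pl\leq\min(n+H,N)}w(l)c(n,pl-n)\Big|\ll R^{-1/2}HN.
\end{equation}
\end{lemma}

\begin{proof}
For each $p$, write $n=py+s$ with $0\leq s<p$, and write $l=y+z$. Then $pl-n=pz-s$. Given $0\leq s<P$ and integers $y,z$, let $I_{s,y,z}$ be the set of integers $p\in(P/2,P]$ with
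$$p>s,\qquad1\leq py+s\leq N,\qquad1\leq pz-s\leq H,\qquad p(y+z)\leq N.$$
These conditions are linear in $p$, so $I_{s,y,z}$ is an interval. It is empty unless $|y|\leq4N/P$ and $|z|\leq4H/P$. The left side of \eqref{EqBilinear} therefore equals $\sum_{0\leq s<P}\Sigma_s$, where
$$\Sigma_s=\sum_{p\in[P]}\ \sum_{|y|\leq4N/P}\Big|\sum_{|z|\leq4H/P}1_{I_{s,y,z}}(p)\,w(y+z)\,c(py+s,pz-s)\Big|.$$
There are $O(N)$ pairs $(p,y)$. Apply the Cauchy-Schwarz inequality, expand the square, and move the sum over $p$ inside. As $w(y+z)$ does not depend on $p$, we obtain
\begin{equation}\label{EqCS}
\Sigma_s^2\ll N\sum_{(y,z,z')\in\cB(\bfN/P)}\Big|\sum_{p\in I_{s,y,z}\cap I_{s,y,z'}}c(py+s,pz-s)\overline{c(py+s,pz'-s)}\Big|.
\end{equation}

Put $\bfv=(y,z,z')$ and $\bfx_{ij}=(s,\,iu-s,\,ju-s)$ for $i,j\in\{0,1\}$. The innermost summand in \eqref{EqCS} is
$$\big(b(\bfx_{00}+p\bfv)-b(\bfx_{10}+p\bfv)\big)-\big(b(\bfx_{01}+p\bfv)-b(\bfx_{11}+p\bfv)\big).$$
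The four points $\bfx_{ij}$ lie in $\cB(\bfN)$ and are congruent modulo $q$. Since $u,P\leq K\leq R^{-C_1}H$, Proposition \ref{PropLines} applies to each of the two differences. The box $\cB(\bfN/P)$ has $O(NH^2/P^3)$ points, so
$$\Sigma_s^2\ll N\cdot\frac{NH^2}{P^3}\cdot\frac PR=\frac{H^2N^2}{P^2R}.$$
Take square roots and sum over the $P$ values of $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropMinor}]
Let $\omega(l)$ be the number of primes of $\cP$ that divide $l$. For $l,k\in\bN$ put
$$w(l)=\frac{1_{\cS'}(l)\beta(l)}{1+\omega(l)},\qquad\widetilde\beta(k)=1_{[N]}(k)\sum_{p\in\cP,\ p\mid k}\beta(p)w(k/p).$$
The sum has $\omega(k)$ terms, each of size at most $1/\omega(k)$, so $|\widetilde\beta|\leq1$. If $k$ is not divisible by $p^2$ for any $p\in\cP$, then each term equals $1_{\cS'}(k)\beta(k)/\omega(k)$, and hence $\widetilde\beta(k)=\beta_\cS(k)$. This is Ramar\'e's identity. The remaining $k\leq N$ number at most $\sum_{p\in\cP}N/p^2\ll N/Y$, and each of them equals $n+h$ for at most $H$ pairs $(n,h)$. Replacing $\beta_\cS$ by $\widetilde\beta$ thus gives
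$$T(c)\ll\frac1Y+\frac1{HN}\sum_{p\in\cP}\ \sum_{n\leq N}\Big|\sum_{l:\ n<pl\leq\min(n+H,N)}w(l)c(n,pl-n)\Big|.$$
Cover $\cP$ by $O(\log H)$ intervals $(P/2,P]$, where $P$ is a power of $2$ with $Y^{200}\leq P\leq K$. By positivity we may extend the sum to all integers $p$ in these intervals. Lemma \ref{LemBilinear} then gives
$$T(c)\ll Y^{-1}+R^{-1/2}\log H\ll H^{-\epsilon}.\qedhere$$
\end{proof}

\section{Proof of the main theorem}\label{SecFinal}

We first record the general form of the result, which corresponds to \cite[Theorem 8.1]{HW21}. The constants $C_2$ and $\epsilon_0$ are those of Notation \ref{NotationParameters}. They depend only on $m$ and $d$.

\begin{theorem}\label{ThmGeneral}
Let $G/\Gamma$ have dimension $m$ and an $R_0$-rational Mal'cev basis adapted to a filtration $G_\bullet$ of degree at most $d$. Let $H$ exceed a large absolute constant, let $N\geq2$, and let
$$\frac{\max(\log R_0,\log\log H)}{\log H}\leq\epsilon<\epsilon_0,\qquad Y=H^{C_2\epsilon}.$$
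There is a set $\cS\subseteq[N]$, determined by $H$, $N$ and $Y$, with $N-\#\cS\ll\epsilon N$ and the following property. For every $1$-bounded multiplicative $\beta$, every $g\in\Poly(\bZ^2,G_\bullet)$ and every $F$ with $\|F\|\leq1$,
\begin{equation}\label{EqGeneral}
\frac1{HN}\sum_{n\leq N}\Big|\sum_{h\leq H}1_\cS\beta(n+h)F(g(n,h)\Gamma)\Big|\ll H^{-\epsilon}+Y^3e^{-M(\beta;N,Y)}+\frac{Y^{125}}{\log N}.
\end{equation}
\end{theorem}

\begin{proof}
If $Y^{125}>\log N$, take $\cS=[N]$. Otherwise take the set of Theorem \ref{ThmMRT}, with $K=\lfloor H^{1/2}\rfloor$. The left side of \eqref{EqGeneral} is at most $1$, so there is nothing to prove unless \eqref{EqNontrivial} holds. In that case we are in the setting of Notation \ref{NotationParameters}, because $H^{4\epsilon}\geq R_0$. The bound follows from \eqref{EqSplit} and Propositions \ref{PropMajor} and \ref{PropMinor}.
\end{proof}

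\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $G_\bullet$ be the lower central series, so that we may take $d=m$. Choose $R_0$ for which the fixed Mal'cev basis is $R_0$-rational. Let $H_0$ exceed both $e^{R_0}$ and the absolute constant in Theorem \ref{ThmGeneral}. If $x=x_0\Gamma$, then $(n,h)\mapsto g^{n+h}x_0$ belongs to $\Poly(\bZ^2,G_\bullet)$, so Theorem \ref{ThmGeneral} applies with $\beta=\mu$. Put $C_0=125C_2$, which makes $\delta(H^\epsilon,N)=Y^{125}/\log N$.

Both \eqref{EqMainS} and \eqref{EqMain} are trivial if $Y^{125}>\log N$, so assume $Y^{125}\leq\log N$. In this range \cite[(1.12)]{MRT15} gives
$$M(\mu;N,Y)\geq\tfrac14\log\log N-O(1).$$
(It is stated there for the Liouville function, which agrees with $\mu$ on the primes.) Hence
$$Y^3e^{-M(\mu;N,Y)}\ll Y^{3-125/4}\leq H^{-\epsilon},$$
and \eqref{EqMainS} follows from \eqref{EqGeneral}.

Finally, removing the factor $1_\cS$ changes the left side of \eqref{EqMainS} by at most
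$$\frac{\#([N+H]\setminus\cS)}N\ll\epsilon+\frac HN\ll\epsilon,$$
since $N\geq H^2$ in the present range. This proves \eqref{EqMain}.
\end{proof}

\end{document}
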